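# How Heavy Is the Radion at Arbitrary Backreaction?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radion mass $m_r$ is compared with the mass $m_1$ of the first Kaluza–Klein graviton in five-dimensional two-brane models stabilized by bulk scalars. The number of scalars, their bulk and brane potentials, and the size of the backreaction are arbitrary. If at least one brane has non-negative tension, as in the Randall–Sundrum model, it is shown that $m_r<m_1$, and that this cannot be improved by any constant factor. The inequality had been derived only for exponential superpotentials, and the best general result was $m_r^2\le\frac43m_1^2$. With no assumption on the tensions it is shown that $m_r^2<\frac54m_1^2$, so the value $4/3$ cannot be approached in these theories. An explicit model with two negative tension branes has $m_r^2>1.23\,m_1^2$. Thus the radion can be heavier than the graviton, and the constant $5/4$ is optimal to within two percent.

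## 1 Introduction

In the Randall–Sundrum (RS) model [1] the distance between the two branes is a dynamical field, the radion. It acquires a mass when a bulk scalar is added, as proposed by Goldberger and Wise [2]. Csáki, Graesser and Kribs [3] derived the coupled equations for the metric and the scalar (see also [4]). They solved them for the background of [5], to leading order in the backreaction and for stiff brane potentials. In that regime the radion lies well below the Kaluza–Klein (KK) scale. Stabilization does not require a small backreaction, however, and one would like to know how heavy the radion can become without this assumption.

The fluctuation problem has since been studied in detail. The normalization of the modes was found in [6], conditions for stability in [7], and the extension to several scalars in [8]. Approximate mass formulae for strongly deformed backgrounds were given in [9].

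Upper bounds are more recent. Mirbabayi and Villadoro [10] gave numerical evidence that every KK theory contains a scalar with $m^2\le\frac43m_1^2$, where $m_1$ is the mass of the first KK graviton. Bertucci, Bonifacio and Hinterbichler [11] proved this from the scattering sum rules of [12]. These sum rules have a solution that saturates the bound, so they cannot give a smaller constant. Da Rold, Megías, Quirós and Salas [13] then examined two families of five-dimensional models with one scalar and stiff branes. They derived $m_r<m_1$ for exponential superpotentials, found the same numerically for power-law superpotentials, and showed that the ratio tends to one near the linear dilaton background. A similar ordering of the scalar and tensor glueballs was noticed in holographic models by Gürsoy, Kiritsis and Nitti [14], who expected it to be generic but did not have a proof.

Here we treat all potentials at once. For Einstein gravity coupled to any number of canonical scalars we show that

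$$
m_r^2<m_1^2\qquad\text{if at least one brane has non-negative tension,}\tag{1.1}
$$

$$
m_r^2<\tfrac54\,m_1^2\qquad\text{for arbitrary tensions.}\tag{1.2}
$$

The constant in (1.1) is the best possible. The condition on the tension cannot be dropped, since we find a model with $m_r^2>1.23\,m_1^2$.

The argument has two steps. We first find a family of trial fluctuations whose Rayleigh quotient involves only the warp factor. We then build a member of this family from the phase of the graviton wavefunction. The comparison of the two masses reduces in this way to the positivity of a few polynomials, which are the same for every model.

Section 2 reviews the background and the graviton modes. In Section 3 the scalar equations are put in variational form, and in Section 4 the trial fluctuations are constructed. The bounds (1.1) and (1.2) are derived in Sections 5 and 6. Section 7 gives models which approach them, and Section 8 contains our conclusions.

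## 2 Review of the Stabilized Two-Brane Model

We use the action of [3] on $S^1/Z_2$, with $\phi$ now a vector of scalar fields:

$$
S=\int d^5x\sqrt g\left(-\frac{\cal R}{2\kappa^2}+\frac12\nabla\phi\cdot\nabla\phi-V(\phi)\right)-\sum_{i=0,L}\int d^4x\sqrt{g_4}\,\lambda_i(\phi).\tag{2.1}
$$

The potentials are smooth and otherwise arbitrary. The background is any regular solution

$$
ds^2=a(z)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),\qquad \phi=\phi_0(z),\qquad 0\le z\le L .
$$

A prime denotes $d/dz$. It is convenient to define

$$
h=-\frac{a'}{a},\qquad \Phi=\frac{\kappa\phi_0}{\sqrt3},\qquad U=\frac{\kappa^2V}{3},\qquad \epsilon=\Phi'\cdot\Phi',\qquad M_{ij}=a^2\frac{\partial^2U}{\partial\Phi^i\partial\Phi^j}.
$$

The bulk equations are then

$$
h'+h^2=\epsilon,\qquad a^2U=\tfrac12\epsilon-2h^2,\qquad \Phi''-3h\Phi'=a^2\frac{\partial U}{\partial\Phi}.\tag{2.2}
$$

Differentiating the last one gives

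$$
M\Phi'=\Phi'''-h\Phi''-3(h'+2h^2)\Phi' .\tag{2.3}
$$

The jump conditions relate $h$ to the brane tensions $\lambda_i(\phi_0)$. One has $h=a\kappa^2\lambda_0/6$ at $z=0$, and $h=-a\kappa^2\lambda_L/6$ at $z=L$. If one brane has non-negative tension we place it at $z=0$. Since $(h/a)'=\epsilon/a\ge0$, it follows that

$$
h\ge0\quad\text{throughout the bulk.}\tag{2.4}
$$

The warp factor is then monotonic. The only other possibility is that both tensions are negative, in which case $a$ is largest between the branes.

The KK gravitons obey

$$
\psi''-3h\psi'+m^2\psi=0,\qquad \psi'(0)=\psi'(L)=0 .\tag{2.5}
$$

The constant solution is the massless graviton. The next solution has one node and mass $m_1$.

## 3 The Scalar Fluctuations

### 3.1 The coupled equations

In the gauge of [3] the spin-0 perturbations are

$$
ds^2=a^2\left[e^{-2F}\eta_{\mu\nu}dx^\mu dx^\nu-(1+2F)^2dz^2\right],\qquad \frac{\kappa\phi}{\sqrt3}=\Phi+\chi .
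$$

The linearized equations of that paper carry over to several fields, with products of scalars replaced by dot products. The $\mu5$ Einstein equation is the constraint

$$
F'-2hF=\Phi'\cdot\chi .\tag{3.1}
$$

For a mode of mass $m$, the combination of the $\mu\nu$ and $55$ equations that is free of $V$ reads $F''-hF'-m^2F=2\Phi'\cdot\chi'$. The scalar field equation is

$$
m^2\chi=-\chi''+3h\chi'+M\chi+6F'\Phi'+4Fa^2\,\partial U/\partial\Phi .
$$

The remaining Einstein equation follows from the Bianchi identity. We eliminate the derivatives of $F$ with (3.1) and set $Z=\Phi''+h\Phi'$. The two equations become

$$
\begin{aligned}
m^2F&={\cal F}\equiv 2\epsilon F+Z\cdot\chi-\Phi'\cdot\chi',\\
m^2\chi&={\cal X}\equiv-\chi''+3h\chi'+M\chi+6\Phi'(\Phi'\cdot\chi)+4F\Phi'' .
\end{aligned}\tag{3.2}
$$

With $\Lambda_i=\frac a2\,\partial^2\lambda_i/\partial\phi\,\partial\phi$, the boundary conditions are

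$$
\chi'-2F\Phi'=\Lambda_0\chi\quad(z=0),\qquad \chi'-2F\Phi'=-\Lambda_L\chi\quad(z=L).\tag{3.3}
$$

For a stiff brane potential they are replaced by $\chi=0$.

By the radion we mean the mode with the lowest $m^2$ among those in which $F$ does not vanish identically. With this definition a light spectator field cannot make the bounds trivial.

### 3.2 Variational form

On pairs $(F,\chi)$ that satisfy (3.1), consider the quadratic forms

$$
N=\int dz\,a^3\left(2F^2+\chi^2\right),\tag{3.4}
$$

$$
Q=\int dz\,a^3\Big[(\chi'-2F\Phi')^2+\chi\cdot M\chi+4(\Phi'\cdot\chi)^2+4F\,Z\cdot\chi\Big]+\sum_i a^3\chi\cdot\Lambda_i\chi\Big|_i .\tag{3.5}
$$

We claim that the stationary points of $Q/N$ are exactly the physical modes.

Let $(\tilde F,\tilde\chi)$ be a variation. Integrating by parts and using (3.1), one finds

$$
\tfrac12\,\delta(Q-m^2N)=\int dz\,a^3\left(2\tilde F\,r_F+\tilde\chi\cdot r_\chi\right)+\text{boundary terms},
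$$

where $r_F={\cal F}-m^2F$ and $r_\chi={\cal X}-m^2\chi$. The boundary terms are $\tilde\chi$ times the conditions (3.3). Every physical mode is therefore stationary.

For the converse, impose the constraint on the variation with a Lagrange multiplier $a^3\eta$. Stationarity then gives (3.3), together with

$$
2r_F=\eta'-h\eta,\qquad r_\chi=\eta\,\Phi',\qquad \eta(0)=\eta(L)=0 .
$$

Differentiating ${\cal F}$ and using (2.3) and (3.1) shows that ${\cal F}'-2h{\cal F}=\Phi'\cdot{\cal X}$. Hence $r_F'-2hr_F=\Phi'\cdot r_\chi$, which is the same as $(\eta'-3h\eta)'=0$. Thus $(a^3\eta)'$ is a constant times $a^3$. The boundary values then force $\eta=0$, and (3.2) holds.

The form $N$ is positive. The form $Q$ equals $\int a^3\chi'^2$ plus terms of lower order, and (3.1) fixes $F$ in terms of $\chi$ and one constant. By the standard theory of such forms on a finite interval, the spectrum is real, discrete and bounded below, and the modes are complete and orthogonal with respect to $N$ (compare [6, 8]). The same holds for stiff branes, with $\chi$ restricted to vanish on them.

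## 4 Trial Wavefunctions

### 4.1 Eliminating the potentials

Let $s(z)$ be piecewise smooth, and let $\zeta(z)$ be a continuous solution of

$$
\zeta'=hs .\tag{4.1}
$$

These functions describe a fluctuation $ds^2=a^2[e^{-2\zeta}dx^2-(1+s)^2dz^2]$ of the metric alone, with the scalars held at their background values. One expects such a fluctuation to be insensitive to the potentials. For $\mu>0$ define

$$
J_\mu=\int dz\,a^3\left[\epsilon s^2-2\mu(\zeta s-\zeta^2)\right].\tag{4.2}
$$

We now show that

$$
J_\mu<0\quad\Longrightarrow\quad m_r^2<\mu .\tag{4.3}
$$

First add to $\zeta$ the constant that minimizes $J_\mu$. This preserves (4.1) and the inequality $J_\mu<0$, and it gives $\int a^3(2\zeta-s)=0$. The equation

$$
\xi'-3h\xi=2\zeta-s
$$

then has a solution that vanishes on both branes. We use it to pass to the gauge of Section 3:

$$
F=\zeta+h\xi,\qquad \chi=\Phi'\xi .\tag{4.4}
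$$

This pair satisfies (3.1), because $F'-2hF=(h'+h^2)\xi$. It has $\chi=0$ on the branes, so it is admissible for all brane potentials, and the boundary term in $Q$ drops out.

The integrand of $N$ is

$$
a^3(2F^2+\chi^2)=2a^3(\zeta s-\zeta^2)+\left[a^3(h\xi^2+2\zeta\xi)\right]' .
$$

For $Q$ we use $\chi'-2F\Phi'=Z\xi-s\Phi'$ and write $Y=Z\cdot\Phi'$. The integrand is

$$
a^3\epsilon s^2+(a^3Y\xi^2)'+a^3\xi^2\left(Z^2+\Phi'\cdot M\Phi'+4\epsilon^2+hY-Y'\right).
$$

By (2.3) the last bracket equals $4\epsilon(\epsilon-h'-h^2)$, which vanishes. Therefore $Q-\mu N=J_\mu<0$, and the expansion of (4.4) in mass eigenstates must contain a mode with $m^2<\mu$.

A mode with $F\equiv0$ has $\Phi'\cdot\chi=0$ by (3.1), so it is orthogonal to (4.4). The light mode therefore has $F\not\equiv0$, which establishes (4.3).

### 4.2 Using the graviton phase

From here through Section 6 we choose units in which $m_1=1$. Write the first massive graviton in terms of its Prüfer angle, $\psi=\rho\cos\theta$ and $\psi'=-\rho\sin\theta$. Then (2.5) gives

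$$
\theta'=1+3h\sin\theta\cos\theta,\qquad\theta(0)=0,\qquad\theta(L)=\pi .\tag{4.5}
$$

The angle need not be monotonic. However, $\theta'=1$ at every multiple of $\pi/2$. So $\theta$ stays in $[0,\pi]$ and passes through $\pi/2$ exactly once.

Given two piecewise smooth functions $\sigma$ and $B$, set

$$
\zeta=\exp\int_0^z h\sigma\,dz,\qquad s=\sigma\zeta,\qquad w=a^3\zeta^2>0,\qquad K=B-h\sigma^2 .
$$

The function $\sigma$ specifies the trial fluctuation. The function $B$ only serves to add a total derivative, as in the Picone identity of Sturm–Liouville theory. Using $w'=(2\sigma-3)hw$ and $\epsilon=h'+h^2$, the integrand of (4.2) becomes

$$
w\left[\epsilon\sigma^2-2\mu(\sigma-1)\right]=-(wK)'-wG,
$$

$$
G=2\mu(\sigma-1)-B'+h\left[2\sigma\sigma'-(2\sigma-3)B\right]+2h^2\sigma^2(\sigma-2).
$$

It follows that

$$
J_\mu=wK\big|_{0}-wK\big|_{L}+\sum_{\rm jumps}w\,(K_{\rm after}-K_{\rm before})-\int dz\,wG .\tag{4.6}
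$$

We take $\sigma$ and $B$ to be functions of $\theta$, expressed through one of four variables. By (4.5) each such variable $v$ obeys $v'=p_0+3hp_1$:

| $v$ | $t=\tan\theta$ | $r=\cot\theta$ | $\tau=-\cot\theta$ | $u=-\tan\theta$ |
|---|---|---|---|---|
| $p_0$ | $1+t^2$ | $-(1+r^2)$ | $1+\tau^2$ | $-(1+u^2)$ |
| $p_1$ | $t$ | $-r$ | $-\tau$ | $u$ |

Then $G=\alpha h^2-\beta h+\gamma$, with

$$
\begin{aligned}
\alpha&=2\sigma^2(\sigma-2)+6p_1\sigma\sigma_v,\\
\beta&=(2\sigma-3)B+3p_1B_v-2p_0\sigma\sigma_v,\\
\gamma&=2\mu(\sigma-1)-p_0B_v .
\end{aligned}\tag{4.7}
$$

These coefficients do not depend on the model. It remains to choose $\sigma$ and $B$ so that no term of (4.6) is positive, whatever the value of $h$.

## 5 The Radion Mass for a Monotonic Warp Factor

In this section $h\ge0$ and $\mu=1$. We divide the extra dimension into four consecutive regions.

- Region I is $0\le\theta\le\pi/4$ and region II is $\pi/4\le\theta\le\pi/2$. Both are intervals in $z$, since $\theta'\ge1$ there.
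- Region III runs from $\theta=\pi/2$ to the *first* point $z_*$ at which $\tau=4/7$. Inside it $0\le\tau\le4/7$.
- Region IV runs from $z_*$ to $L$. Inside it $0\le u<\infty$.

The trial functions are as follows, with all decimals exact:

| Region | $\sigma$ | $B$ |
|---|---|---|
| I | $2+0.2\,t$ | $2t-0.82\,t^2+0.19\,t^3$ |
| II | $2.4-0.2\,r$ | $2.75-1.93\,r+0.66\,r^2-0.11\,r^3$ |
| III | $2.4-0.25\,\tau$ | $2.75+0.74\,\tau+0.5\,\tau^2-0.43\,\tau^3$ |
| IV | $\dfrac{3u^2}{1+u^2}$ | $2u-\dfrac{u\,P}{1+u^2}$ |

In the last line

$$
P=\frac{14}{13}\,\frac{(u^2-1)^3}{(u^2+1)^2}\quad(u\ge1),\qquad P=0\quad(u\le1).
$$

The choice in region IV is adapted to the point $u=1$, $h=2/3$. This is the linear dilaton background at threshold, where the bound becomes an equality. The polynomials in the other regions connect region IV to the brane at $z=0$, and their coefficients have no special meaning.

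### 5.1 Boundary and matching terms

On the branes $K(0)=-4h(0)\le0$ and $K(L)=0$.

The pair $(\sigma,B)$ is continuous at $\theta=\pi/4$, where it equals $(2.2,\,1.37)$. It is also continuous at $\theta=\pi/2$, where it equals $(2.4,\,2.75)$.

At $z_*$ we have $\tau=4/7$ and $u=7/4$, so that

$$
\sigma_{\rm III}=\tfrac{79}{35}<\tfrac{147}{65}=\sigma_{\rm IV},\qquad
B_{\rm III}>3.255,\qquad B_{\rm IV}=\tfrac72-\tfrac{49}{26}\left(\tfrac{33}{65}\right)^3<3.254 .
$$

Since $h\ge0$, the jump of $K$ at $z_*$ is strictly negative. It only remains to show that $G\ge0$.

### 5.2 Region IV

Let $D=u'=3hu-1-u^2$. Substitution in (4.7) gives

$$
G=\frac{2u^2(4+u^2)}{(1+u^2)^3}\,D^2+\frac{uP_u}{1+u^2}\,D+\frac{u^2-1}{1+u^2}\,P .\tag{5.1}
$$

For $u\le1$ only the first term is present, and it is non-negative. For $u>1$ the quadratic in $D$ is non-negative provided

$$
P_u^2\le\frac{8(4+u^2)(u^2-1)}{(1+u^2)^2}\,P .
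$$

With $q=u^2$ this condition reads $7q(q+5)^2\le13(q+4)(q+1)^2$. It holds because, for $q=1+n$ with $n\ge0$,

$$
13(q+4)(q+1)^2-7q(q+5)^2=2\left[(2-3n)^2+4n^2+3n^3\right]>0 .
$$

### 5.3 Regions I, II and III

Here (4.7) gives polynomials of degree at most four. In region I,

$$
\begin{aligned}
\alpha&=4t+0.56t^2+0.016t^3,\\
\beta&=-0.8+7.92t-5.74t^2+1.492t^3+0.076t^4,\\
\gamma&=2.04t-2.57t^2+1.64t^3-0.57t^4 .
\end{aligned}
$$

In region II,

$$
\begin{aligned}
\alpha&=4.608-0.192r+0.176r^2-0.016r^3,\\
\beta&=3.99+1.296r-2.96r^2+0.608r^3+0.044r^4,\\
\gamma&=0.87+0.92r-2.26r^2+1.32r^3-0.33r^4 .
\end{aligned}
$$

In region III,

$$
\begin{aligned}
\alpha&=4.608-0.24\tau+0.275\tau^2-0.03125\tau^3,\\
\beta&=6.15-2.388\tau-1.27\tau^2+2.721\tau^3+0.215\tau^4,\\
\gamma&=2.06-1.5\tau+0.55\tau^2-\tau^3+1.29\tau^4 .
\end{aligned}
$$

Let $y$ stand for $t$, $r$ and $5\tau/3$ respectively, so that $0\le y\le1$ in each region. Any quartic $\sum_k c_ky^k$ can be expanded in the non-negative Bernstein polynomials $b_j=\binom4jy^j(1-y)^{4-j}$, $j=0,\dots,4$. Its five coefficients are

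$$
c_0,\qquad c_0+\frac{c_1}4,\qquad c_0+\frac{c_1}2+\frac{c_2}6,\qquad c_0+\frac{3c_1}4+\frac{c_2}2+\frac{c_3}4,\qquad\sum_kc_k .
$$

Thus $G=\sum_jb_j(y)\,(\alpha_jh^2-\beta_jh+\gamma_j)$, with the coefficients listed below. Where rounding is needed, $\alpha_j$ and $\gamma_j$ are rounded down and $\beta_j$ is rounded up. For $h\ge0$ this can only decrease $G$.

| Region | $j$ | $\alpha_j$ | $\beta_j$ | $\gamma_j$ | $4\alpha_j\gamma_j-\beta_j^2$ exceeds |
|---|---|---|---|---|---|
| I | 0 | 0 | $-0.8$ | 0 | (not needed) |
| I | 1 | 1 | 1.18 | 0.51 | 0.64 |
| I | 2 | 2.093 | 2.204 | 0.591 | 0.09 |
| I | 3 | 3.284 | 2.643 | 0.655 | 1.61 |
| I | 4 | 4.576 | 2.948 | 0.54 | 1.19 |
| II | 0 | 4.608 | 3.99 | 0.87 | 0.11 |
| II | 1 | 4.56 | 4.314 | 1.1 | 1.45 |
| II | 2 | 4.541 | 4.145 | 0.953 | 0.12 |
| II | 3 | 4.548 | 3.634 | 0.76 | 0.61 |
| II | 4 | 4.576 | 2.978 | 0.52 | 0.64 |
| III | 0 | 4.608 | 6.15 | 2.06 | 0.14 |
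| III | 1 | 4.572 | 5.792 | 1.835 | 0.01 |
| III | 2 | 4.552 | 5.358 | 1.643 | 1.20 |
| III | 3 | 4.547 | 4.994 | 1.43 | 1.06 |
| III | 4 | 4.556 | 4.876 | 1.309 | 0.07 |

The first row is the function $0.8h$, which is non-negative. Every other row is a quadratic with positive leading coefficient and no real root. Hence $G\ge0$ in all three regions.

No term of (4.6) is positive, and the jump at $z_*$ is strictly negative. So $J_1<0$, and (4.3) gives $m_r^2<m_1^2$, which is (1.1).

## 6 The Radion Mass for an Arbitrary Warp Factor

We now allow $h$ to have either sign, and take $\mu=5/4$. A single expression suffices for the whole interval. Let

$$
x=\frac{2u^2}{1+2u^2}=\frac{2\sin^2\theta}{1+\sin^2\theta},
$$

and choose

$$
\sigma=\frac{11}4x,\qquad B=u(1-x)\left[\frac52+\frac{25}4x-\frac25x^2(1-x)\right].\tag{6.1}
$$

Since $u(1-x)=-\sin\theta\cos\theta/(1+\sin^2\theta)$, both functions are smooth in $\theta$. Both vanish on the branes, so (4.6) reduces to $J_{5/4}=-\int dz\,wG$.

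Using $u\,\partial_u=2x(1-x)\partial_x$ and $u^2(1-x)=x/2$ in (4.7), we find

$$
\alpha=\frac{121}8x^2\left(4-\frac{13}4x\right),\qquad\beta=2ux(1-x)R,\qquad\gamma=\frac12x(1-x)\Gamma,
$$

where, again with exact decimals,

$$
R=48.375-37.8375x+6.1x^2-3.7x^3,\qquad\Gamma=38.75-29x+8.4x^2-3.2x^3 .
$$

The discriminant is therefore

$$
4\alpha\gamma-\beta^2=2x^3(1-x)\,\Delta,\qquad\Delta=\frac{121}8\left(4-\frac{13}4x\right)\Gamma-R^2 .
$$

In terms of $y=x-\frac12$, which lies in $[-\frac12,\frac12]$,

$$
\Delta=0.7785546875+4.74890625\,y+y^2C(y),
$$

$$
C(y)=35.22921875-28.11\,y-98.395\,y^2+4.07\,y^3-13.69\,y^4 .
$$

The last three terms of $C$ add up to more than $-26$ on this interval. There are two cases.

- For $y\le0$ we have $C>9$. Then $\Delta>0$, because $4.75^2<4\cdot9\cdot0.77$.
- For $y\ge0$ we have $C>-5$. Then $\Delta>0.77+y(4.7-5y)>0$.

So $G>0$ for every real $h$ when $0<x<1$, and $G\ge0$ at the endpoints by continuity. It follows that $J_{5/4}<0$, and (4.3) gives (1.2).

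## 7 Models with a Heavy Radion

To see how good the bounds are, it is enough to use one scalar with stiff brane potentials. Any smooth warp factor with $\epsilon=h'+h^2>0$ defines such a model. One integrates $\Phi'=\sqrt\epsilon$, reads off $U(\Phi)$ from (2.2), and fixes the value and slope of each $\lambda_i$ by the jump conditions. By (3.5) the lowest eigenvalue increases to its stiff value as $\Lambda_i\to\infty$. The strict inequalities below therefore also hold for large but finite $\Lambda_i$.

For $g=a^2F$, equations (3.1) and (3.2) reduce to the radion equation of [3]:

$$
\left(\frac{g'}{a\epsilon}\right)'=\left(2-\frac{m^2}\epsilon\right)\frac ga,\qquad g'=0\ \text{on the branes}.\tag{7.1}
$$

A lower bound on $m_r$ follows from the associated Riccati equation

$$
f'=2-\frac\mu\epsilon-hf-\epsilon f^2 .\tag{7.2}
$$

If $f$ is a solution that is finite between the branes, then for every $g$

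$$
\int\frac{dz}a\left[\frac{g'^2}\epsilon+\left(2-\frac\mu\epsilon\right)g^2\right]=\int dz\,\frac{(g'-\epsilon fg)^2}{a\epsilon}+\left[\frac{fg^2}a\right]_{\rm left}^{\rm right}.
$$

Hence $m_r^2>\mu$ if $f\le0$ on the left brane and $f>0$ on the right brane. A solution of (7.2) cannot diverge to $+\infty$ as $z$ increases, so a lower bound on $f$ suffices to keep it finite.

### 7.1 A monotonic warp factor

The optimality of the constant in (1.1) can be seen from the limit studied in [13]. For completeness we give a simple example that needs no special functions.

Take $h=1+z/L$ with $L\ge1$, so that $\epsilon=h^2+1/L$. Solve (7.2) with $\mu=9/4$ and $f(0)=0$. The function $f_0=-1/(2h)$ is a subsolution, since

$$
2-\frac\mu\epsilon-hf_0-\epsilon f_0^2-f_0'=\frac94-\frac9{4\epsilon}-\frac3{4Lh^2}\ge\frac9{4(L+1)}-\frac3{4L}>0 .
$$

Thus $f\ge f_0$, and in particular $f(L/2)\ge-1/3$. For $z\ge L/2$ and $f_0\le f\le0$ we have $\mu/\epsilon\le1$ and $-hf-\epsilon f^2\ge0$, so $f'\ge1$. It follows that $f(L)>0$, and therefore $m_r^2>9/4$.

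For a massive graviton, $a^{3/2}\psi'$ solves a Schrödinger equation with potential $\frac94h^2+\frac32h'$ and Dirichlet boundary conditions. Using half a sine wave on $[0,\sqrt L]$ as a trial function, we obtain

$$
\frac94<m_r^2<m_1^2\le\frac94\left(1+\frac1{\sqrt L}\right)^2+\frac{\pi^2+3/2}L .
$$

So $m_r/m_1\to1$ as $L\to\infty$.

### 7.2 A radion above the graviton

Now take

$$
a=(\cosh z)^{-3/2},\qquad-\ell\le z\le\ell .
$$

With $T=\tanh z$ one has $h=\frac32T$ and $\epsilon=\frac34(2+T^2)$. Both tensions are negative.

The function $\psi=\sinh z$ solves the bulk graviton equation with $m^2=7/2$, and it is orthogonal to the zero mode. Its Rayleigh quotient differs from $7/2$ by a boundary term proportional to $a^3\psi\psi'$, which vanishes as $\ell\to\infty$. Hence $\limsup m_1^2\le7/2$.

For the radion, let $f_0=-T\left(\frac78-\frac16T^2\right)$ and $y=T^2$. Then

$$
\epsilon\left(2-hf_0-\epsilon f_0^2-f_0'\right)=\frac{69}{16}+\frac y{1024}\left(348-756y+359y^2+104y^3-16y^4\right).
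$$

On $0\le y\le1$ we have $104y^3-16y^4\ge88y^3\ge88(2y^2-y)$. The bracket is therefore at least $348-844y+535y^2$, which has no real root and is positive. So $f_0$ is a subsolution of (7.2) for $\mu=4.31<69/16$.

Let $f$ solve (7.2) with this $\mu$ and $f(0)=0$. It is odd in $z$, and $f\ge f_0\ge-17/24$ for $z\ge0$. At large $z$ the right-hand side of (7.2) tends to

$$
2-\tfrac49\mu-\tfrac32f-\tfrac94f^2 .
$$

This concave function is positive at $f=-17/24$ and at $f=0$, and hence between them. So $f$ becomes positive at a finite $z$ and stays positive. For all large $\ell$ we then have $f(\ell)>0>f(-\ell)$, which gives $m_r^2>4.31$. Since $4.31/3.5>1.23$,

$$
m_r^2>1.23\,m_1^2\qquad\text{for sufficiently large }\ell .\tag{7.3}
$$

This model has no tachyon, and its lightest massive state has spin two.

## 8 Conclusions

We have bounded the radion mass in the two-brane models (2.1) without expanding in the backreaction and without specifying the stabilizing potentials. If one brane has non-negative tension, the radion is strictly lighter than the first KK graviton, and the mass ratio can come arbitrarily close to one. The ordering found in [3] at weak backreaction, and in [13] for particular superpotentials, is thus a property of every such RS model.

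For arbitrary tensions the supremum of $m_r^2/m_1^2$ lies between $1.23$ and $1.25$. We have not determined its exact value.

The result also bears on the expectation of [14]. An asymptotically anti-de Sitter domain wall has $h>0$, so (1.1) applies when it is cut off by two branes, wherever they are placed. Whenever the lowest glueball masses are the limits of these regulated masses, it follows that $m_{0^{++}}\le m_{2^{++}}$.

Our derivation is classical, and it uses the two-derivative action with flat branes. Brane-localized curvature terms, higher-derivative corrections and more than one extra dimension are not covered. The sum rule bound of [10, 11] applies to any number of extra dimensions, and it remains open whether $4/3$ can be approached there.
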